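\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\tu}{\tilde{\mathbb{I}}}
\newcommand{\uc}{\underline{c}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\oper}{\operatorname{oper}}
\newcommand{\colim}{\operatorname*{colim}}

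\begin{document}

\title[Change of base category for operads]{Homotopy theory of operads: change of base category for arbitrary monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Quillen pair between symmetric monoidal model categories, with lax symmetric monoidal right adjoint, induces a Quillen equivalence between model categories of operads if and only if it is a weak symmetric monoidal Quillen equivalence. We do not assume cofibrant generation, the monoid axiom, properness, or any condition on tensor units beyond the usual unit axiom. Such a Quillen equivalence identifies the homotopy theories of operads even if they carry no model structure. The same holds for algebras over any $\Sigma$-free coloured operad of sets, and it fails for every other operad of sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\colon\V\rightleftarrows\W\colon G$ be a Quillen pair between symmetric monoidal model categories such that $G$ is lax symmetric monoidal. Applying $G$ in each arity we get a functor $\Op(\W)\to\Op(\V)$ between categories of non-symmetric operads, which has a left adjoint $F^{\oper}$. This paper determines when the new adjunction is an equivalence of homotopy theories.

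Muro \cite[Theorem 1.1]{M14}, extending a theorem of Schwede and Shipley on monoids \cite{SS}, showed that it is a Quillen equivalence under the following assumptions: $F\dashv G$ is a weak symmetric monoidal Quillen equivalence, and $\V$ and $\W$ are cofibrantly generated by maps with presentable sources, satisfy the monoid axiom, and have cofibrant tensor units. In \cite[Theorem C.6]{M14} the last assumption is replaced with three others, called the strong unit, pseudo-cofibrant, and $\unit$-cofibrant axioms. We show that the first assumption alone is sufficient, and also necessary.

For us, symmetric monoidal model categories are those of Hovey \cite{Hov}, with nothing added. A model structure on operads or algebras is \emph{transferred} if its weak equivalences and fibrations are the underlying ones.

\begin{thm}\label{main}
Let $F\colon\V\rightleftarrows\W\colon G$ be a Quillen pair between symmetric monoidal model categories, with $G$ lax symmetric monoidal. Suppose that the transferred model structures on $\Op(\V)$ and $\Op(\W)$ exist. Then
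$$F^{\oper}\colon\Op(\V)\rightleftarrows\Op(\W)\colon G$$
is a Quillen equivalence if and only if $F\dashv G$ is a weak symmetric monoidal Quillen equivalence. The same statement holds for symmetric operads.
\end{thm}

Sufficient conditions for the existence of these model structures can be found in \cite{M11,PS}.

Muro's theorem has been extended several times. Pavlov and Scholbach \cite[\S8]{PS} treat coloured operads, symmetric or not, and allow non-cofibrant units. They work with cofibrantly generated categories subject to tractability and compactness conditions, among others. White and Yau \cite{WY19} lift Quillen equivalences to semi-model categories of algebras over coloured operads. Their result on non-symmetric operads \cite[Corollary 5.4.3]{WY19} dispenses with the monoid axiom, but it requires cofibrant units and generating cofibrations with cofibrant sources in $\V$. Muro \cite{M15} makes the unit cofibrant by enlarging the class of cofibrations, and shows that $F\dashv G$ survives this process under conditions which include that $F(\unit)\to\unit$ be a weak equivalence. That map need not be a weak equivalence, and the $\unit$-cofibrant axiom may fail, see Example \ref{example}.

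\bigskip

The existence of model structures is only needed in order to speak of a Quillen equivalence. Consider two categories with weak equivalences. A functor $\Phi$ between them is a \emph{homotopy equivalence} if it preserves weak equivalences and there is a functor $\Psi$ in the opposite direction, also preserving them, such that $\Phi\Psi$ and $\Psi\Phi$ are connected to the identities by zig-zags of natural weak equivalences, compare \cite{BK}. Then $\Phi$ induces an equivalence of homotopy categories, and also of $\infty$-categorical localizations.

In Corollary \ref{resolution} we construct, without the small object argument, a functorial resolution $QA\to A$ of an algebra by a cell complex. It is a cofibrant resolution whenever the transferred model structure exists. A coloured symmetric operad of sets is \emph{$\Sigma$-free} if no operation is fixed by a non-trivial permutation of its inputs.

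\begin{thm}\label{free}
Let $F\colon\V\rightleftarrows\W\colon G$ be a weak symmetric monoidal Quillen equivalence, $P$ a $\Sigma$-free coloured operad of sets, and $F^P$ the left adjoint of $G\colon\Alg_P(\W)\to\Alg_P(\V)$. Then
$$F^PQ\colon\Alg_P(\V)\longrightarrow\Alg_P(\W)$$
is a homotopy equivalence. If $G$ preserves weak equivalences then it is a homotopy inverse. If both transferred model structures exist then $F^P\dashv G$ is a Quillen equivalence.
\end{thm}

This applies to monoids, to enriched categories with a fixed object set, to symmetric and non-symmetric operads with a fixed set of colours, and to algebras over any finitary polynomial monad \cite{BB}. The class of operads cannot be enlarged.

\begin{prop}\label{sharp}
Let $P$ be a coloured symmetric operad of sets which is not $\Sigma$-free. For some prime $p$, the right adjoint $N$ of the Dold--Kan equivalence $\operatorname{Ch}(\mathbb F_p)_{\geq0}\rightleftarrows\operatorname{Mod}(\mathbb F_p)^{\Delta^{\mathrm{op}}}$ induces a functor between homotopy categories of $P$-algebras which is not essentially surjective.
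\end{prop}

\bigskip

We deduce Theorem \ref{free} from a result on operads in $\V$ and $\W$. It concerns the \emph{$\Sigma$-pseudo-cofibrant} operads of Definition \ref{sigma}. These include all $\Sigma$-cofibrant operads, and all non-symmetric operads with cofibrant or, more generally, pseudo-cofibrant components. We say that a map $X\to G(Y)$, or its adjoint $F(X)\to Y$, is a \emph{derived equivalence} if $F(\tilde X)\to F(X)\to Y$ is a weak equivalence for a cofibrant resolution $\tilde X\to X$.

\begin{thm}\label{algebras}
Let $F\colon\V\rightleftarrows\W\colon G$ be a weak symmetric monoidal Quillen equivalence. Let $\cO$ and $\cP$ be $\Sigma$-pseudo-cofibrant operads in $\V$ and $\W$ with the same set of colours, and $\varphi\colon\cO\to G(\cP)$ a morphism of operads whose components are derived equivalences. Consider the induced adjunction
$$F^\varphi\colon\Alg_{\cO}(\V)\rightleftarrows\Alg_{\cP}(\W)\colon G.$$
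\begin{enumerate}
\item The functor $F^\varphi Q$ is a homotopy equivalence.
\item If $G$ preserves weak equivalences then it is a homotopy inverse of $F^\varphi Q$.
\item If both transferred model structures exist then $F^\varphi\dashv G$ is a Quillen equivalence.
\end{enumerate}
\end{thm}

This extends \cite[Theorem 1.5]{M14} and the $\Sigma$-cofibrant lifting theorem of \cite{WY19}. We do not consider algebras in a non-symmetric category over $\V$, as \cite[\S7]{M14} does. On underlying objects, $F^\varphi Q$ agrees with the derived functor of $F$, even if $F\dashv G$ is not a Quillen equivalence, see Proposition \ref{comparison}.

\bigskip

Like the proofs in \cite{SS,M14}, ours compares $F$ and $F^\varphi$ one cell at a time. Three ingredients make the usual hypotheses unnecessary. First, we attach cells in the comma category of $G$, and we never ask $F$ to be well behaved on non-cofibrant objects. Second, cellular and fibrant resolutions are replaced with countable constructions which converge in the homotopy category, so no object has to be small. Third, the strong unit axiom always holds.

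\begin{prop}\label{unitprop}
Let $\V$ be a symmetric monoidal model category and $q\colon\tu\to\unit$ a trivial fibration with cofibrant source. Then $q\otimes X$ is a weak equivalence for any pseudo-cofibrant object $X$. If $\V$ satisfies the monoid axiom, then $q\otimes X$ is a weak equivalence for any object $X$.
\end{prop}

The first assertion is close to the work of Lewis and Mandell on semicofibrant objects \cite[\S6]{LM}, and we claim no priority for it. It removes the strong unit axiom from the left properness theorem \cite[Theorem C.7]{M14}. The second assertion says that, in the symmetric case, the very strong unit axiom required in \cite[Theorem 1]{M15} follows from the monoid axiom.

\bigskip

Sections \ref{smmc}--\ref{striples} deal with base categories, and Section \ref{salg} with cellular algebras. Change of base category is proved for algebras in Section \ref{scba} and for operads in Section \ref{scbo}. The last section contains the proof of Proposition \ref{sharp} and an example. Our reference for model categories is \cite{Hov}.

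\section{Monoidal model categories}\label{smmc}

Here we fix terminology and prove Proposition \ref{unitprop} and some consequences. As in \cite{Hov}, model categories are complete and cocomplete and have functorial factorizations. A \emph{cofibrant resolution} is a weak equivalence with cofibrant source.

In a closed symmetric monoidal category we write $\unit$ for the tensor unit, $\varnothing$ for the initial object, $[-,-]$ for the inner hom, and $f\odot g$ for the push-out product. Given $g\colon X\to Y$ and $p\colon Z\to T$, we write
$$\langle g,p\rangle\colon[Y,Z]\longrightarrow[X,Z]\times_{[X,T]}[Y,T].$$
Thus $f\odot g$ has the left lifting property with respect to $p$ if and only if $f$ has it with respect to $\langle g,p\rangle$.

\begin{defn}
A \emph{symmetric monoidal model category} is a closed symmetric monoidal category with a model structure satisfying two axioms. The \emph{push-out product axiom} says that the push-out product of two cofibrations is a cofibration, which is trivial if one of them is. The \emph{unit axiom} says that $q\otimes X$ is a weak equivalence for $X$ cofibrant, where $q\colon\tu\to\unit$ is a fixed trivial fibration with cofibrant source.
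\end{defn}

By \cite[Lemma 4.2.7]{Hov}, the map $q^*\colon Z\to[\tu,Z]$ is then a weak equivalence for $Z$ fibrant. From now on, $\V$ and $\W$ are symmetric monoidal model categories.

\begin{defn}[\cite{SS}]\label{weak}
Let $F\colon\V\rightleftarrows\W\colon G$ be a Quillen pair with $G$ lax symmetric monoidal, so $F$ is colax. It is a \emph{weak symmetric monoidal Quillen adjunction} if:
\begin{enumerate}
\item the comultiplication $F(X\otimes X')\to F(X)\otimes F(X')$ is a weak equivalence for $X$ and $X'$ cofibrant, and
\item the composite $F(\tu)\to F(\unit)\to\unit$ is a weak equivalence.
\end{enumerate}
It is a \emph{weak symmetric monoidal Quillen equivalence} if it is also a Quillen equivalence.
\end{defn}

\begin{defn}[\cite{LM,M14,M15}]
A map $f$ in $\V$ is a \emph{pseudo-cofibration} if $f\odot g$ is a (trivial) cofibration whenever $g$ is. Equivalently, $\langle f,p\rangle$ is a (trivial) fibration whenever $p$ is. An object $X$ is \emph{pseudo-cofibrant} if $\varnothing\to X$ is a pseudo-cofibration, i.e.~if $X\otimes-$ is a left Quillen functor.
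\end{defn}

Cofibrations and $\varnothing\to\unit$ are pseudo-cofibrations. Pseudo-cofibrations are closed under push-out products, push-outs, coproducts, transfinite compositions, and retracts. The functor $\tu\otimes-$ takes them to cofibrations.

\begin{proof}[Proof of Proposition \ref{unitprop}]
Choose a cylinder object $(i_0,i_1)\colon\tu\amalg\tu\to C$, with projection $\pi\colon C\to\tu$. The maps $i_0$ and $i_1$ are trivial cofibrations. Hence, under either hypothesis, $i_0\otimes X$ and $i_1\otimes X$ are weak equivalences. The square
$$\xymatrix@C=60pt{
\tu\otimes(\tu\amalg\tu)\ar[r]^-{(\tu\otimes q,\;q\otimes\tu)}\ar[d]_{\tu\otimes(i_0,i_1)}&\tu\ar[d]^q\\
\tu\otimes C\ar[r]_-{q\otimes q\pi}&\unit}$$
commutes and its left arrow is a cofibration, so it has a lifting $H\colon\tu\otimes C\to\tu$.

Let $j\colon\tu\otimes X\to Z$ be a trivial cofibration with fibrant target. Let $s\colon X\to[\tu,Z]$ be the adjoint of $j$, and $h\colon C\otimes X\to[\tu,Z]$ the adjoint of $j(H\otimes X)$. Comparing adjoints, we find that
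$$h(i_0\otimes X)=s(q\otimes X),\qquad h(i_1\otimes X)=q^*j.$$
The second equation shows that $h$ is a weak equivalence. By the first one, so is $s(q\otimes X)$.

Now let $r\colon X\to Z'$ be a weak equivalence with fibrant target, and choose $g\colon Z\to Z'$ with $gj=r(q\otimes X)$. Then $[\tu,g]s=q^*r$ is a weak equivalence. Thus $s$ has both a right and a left inverse in $\Ho\V$. Therefore $s$ is a weak equivalence, and so is $q\otimes X$.
\end{proof}

We can now reduce statements on pseudo-cofibrant objects to the cofibrant case by tensoring with $\tu$, as in \cite[Appendix A]{M14}. Let us call a diagram of pseudo-cofibrant objects a \emph{gluing diagram} if it is a discrete family, a span $Y\leftarrow X\to Z$ whose right arrow is a pseudo-cofibration, or a continuous sequence of pseudo-cofibrations indexed by an ordinal.

\begin{cor}\label{gluing}
\begin{enumerate}
\item A map $f$ between pseudo-cofibrant objects is a weak equivalence if and only if $\tu\otimes f$ is.
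\item Weak equivalences between pseudo-cofibrant objects are closed under tensor products.
\item The colimit of a gluing diagram is pseudo-cofibrant. An objectwise weak equivalence between gluing diagrams induces a weak equivalence on colimits.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Proposition \ref{unitprop}. If $f$ is a weak equivalence between pseudo-cofibrant objects and $Y$ is pseudo-cofibrant, then $\tu\otimes f\otimes Y$ is a weak equivalence by (1) and Ken Brown's lemma. Hence $f\otimes Y$ is too, and (2) follows. The first assertion of (3) follows from the closure properties of pseudo-cofibrations. For the second one, by (1) we may tensor with $\tu$ and assume that the diagrams consist of cofibrant objects and that the specified arrows are cofibrations. This case is \cite[Corollary 5.1.6 and Lemma 5.2.6]{Hov}, with Ken Brown's lemma.
\end{proof}

The next lemma is our substitute for smallness.

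\begin{lem}\label{interleave}
Let $M_0\to X_0\to M_1\to X_1\to\cdots$ be a sequence in $\V$ with colimit $M_\infty$. Suppose that $M_0$ is pseudo-cofibrant, that each $M_n\to M_{n+1}$ is a pseudo-cofibration, and that each $X_n\to X_{n+1}$ is a weak equivalence. Then $X_0\to M_\infty$ is a weak equivalence.
\end{lem}

\begin{proof}
By successive factorizations, choose a sequence $\tilde M_0\to\tilde X_0\to\tilde M_1\to\cdots$ of cofibrations between cofibrant objects with an objectwise weak equivalence to the given one. Let $\tilde M_\infty$ be its colimit. Corollary \ref{gluing} (3), applied to the subsequences $\tilde M_n$ and $M_n$, shows that $\tilde M_\infty\to M_\infty$ is a weak equivalence. The map $\tilde X_0\to\tilde M_\infty$ is the transfinite composition of the trivial cofibrations $\tilde X_n\to\tilde X_{n+1}$. We conclude by the 2-out-of-3 axiom.
\end{proof}

\section{Group actions}\label{sgroups}

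Let $\Gamma$ be a finite group and $\V^\Gamma$ the category of objects of $\V$ with a $\Gamma$-action. Weak equivalences and fibrations in $\V^\Gamma$ are the underlying ones. We do not assume that they are part of a model structure. Objects of $\V$ are regarded as having the trivial action.

\begin{defn}
A map $f$ in $\V^\Gamma$ is a \emph{$\Gamma$-cofibration} if it has the left lifting property with respect to trivial fibrations in $\V^\Gamma$. It is a \emph{$\Gamma$-pseudo-cofibration} if it has the left lifting property with respect to $\langle g,p\rangle$ whenever $g$ is a cofibration in $\V$, $p$ is a fibration in $\V^\Gamma$, and one of the two is trivial. We define \emph{$\Gamma$-cofibrant} and \emph{$\Gamma$-pseudo-cofibrant} objects accordingly.
\end{defn}

For the trivial group we recover cofibrations and pseudo-cofibrations.

\begin{lem}\label{equivariant}
\begin{enumerate}
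\item $\Gamma$-pseudo-cofibrations contain the $\Gamma$-cofibrations and are closed under push-outs, coproducts, and transfinite compositions. The functor $\tu\otimes-$ takes them to $\Gamma$-cofibrations.
\item If $f$ is a $\Gamma$-pseudo-cofibration and $h$ is a map in $\V^\Gamma$ which is a pseudo-cofibration in $\V$, then $f\odot h$ is a $\Gamma$-pseudo-cofibration.
\item Equivariant pseudo-cofibrations are preserved by restriction to a subgroup, by induction from a subgroup, and by the orbit functor $(-)_\Lambda\colon\V^{\Gamma\times\Lambda}\to\V^\Gamma$, for $\Lambda$ a finite group.
\item If $X$ is $\Gamma$-pseudo-cofibrant and $h$ is a map in $\V^\Gamma$ which is a trivial cofibration in $\V$, then $\tu\otimes(X\otimes h)_\Gamma$ is a trivial cofibration.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $\langle g,p\rangle$ in the definition are trivial fibrations, and (1) follows by adjunction. For (2), note that $f\odot h\odot g$ lifts against $p$ if and only if $f\odot g$ lifts against $\langle h,p\rangle$, and the latter is a (trivial) fibration if $p$ is. The functors in (3) commute with $-\odot g$, and their right adjoints preserve (trivial) fibrations. In (4), if $p$ is a fibration in $\V$ then $\langle h,p\rangle$ is a trivial fibration in $\V^\Gamma$, so $\varnothing\to\tu\otimes X$ lifts against it by (1).
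\end{proof}

\begin{lem}\label{orbits}
If $f\colon X\to Y$ is a weak equivalence between $\Gamma$-pseudo-cofibrant objects, then $f_\Gamma\colon X_\Gamma\to Y_\Gamma$ is a weak equivalence.
\end{lem}

\begin{proof}
The objects $X$, $Y$, $X_\Gamma$ and $Y_\Gamma$ are pseudo-cofibrant by Lemma \ref{equivariant} (3). Tensoring with $\tu$, we may suppose that $X$ and $Y$ are $\Gamma$-cofibrant, so $X_\Gamma$ and $Y_\Gamma$ are cofibrant. Fix a functorial factorization of maps in $\V$ as a trivial cofibration followed by a fibration. By functoriality, it also factors maps in $\V^\Gamma$.

Let $Z$ be a fibrant object of $\V$ and $Z\to PZ\to Z\times Z$ the factorization of the diagonal. Maps $X_\Gamma\to Z$ in $\Ho\V$ are equivariant maps $X\to Z$ modulo equivariant homotopies $X\to PZ$, and similarly for $Y$. It suffices to show that $f$ induces a bijection between these quotients.

We use the following observation. Suppose that $f$ factors equivariantly as $X\to T\to Y$ with $T\to Y$ a fibration. Factor $X\to T$ as a trivial cofibration $i\colon X\to M$ followed by a fibration $M\to T$. Then $M\to Y$ is a trivial fibration, so it has an equivariant section $s$.

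For injectivity, take $g_0,g_1\colon Y\to Z$ and a homotopy from $g_0f$ to $g_1f$. It defines a map $X\to T=Y\times_{Z\times Z}PZ$ over $Y$. Then $Y\xrightarrow{s}M\to T\to PZ$ is a homotopy from $g_0$ to $g_1$.

For surjectivity, take $g\colon X\to Z$ and apply the observation to $(f,g)\colon X\to T=Y\times Z$. Let $m\colon M\to Z$ be the projection, so that $mi=g$. Let $M\to PM\to M\times_YM$ be the factorization of the diagonal. The second arrow is a trivial fibration because $M\to Y$ is. Hence $(i,sf)\colon X\to M\times_YM$ lifts equivariantly to $PM$. By functoriality there is an equivariant map $PM\to PZ$ over $m\times m$. The composite $X\to PZ$ is a homotopy from $g$ to $(ms)f$.
\end{proof}

\section{Balanced triples}\label{striples}

In this section, $F\colon\V\rightleftarrows\W\colon G$ is a weak symmetric monoidal Quillen adjunction.

Let $\Z$ be the comma category, or Artin gluing, of $G$. Its objects are the \emph{triples} $(X,Y,\alpha)$, where $\alpha\colon F(X)\to Y$ is a map in $\W$ or, equivalently, a map $X\to G(Y)$ in $\V$. We call $X$ and $Y$ the \emph{components}. Limits and colimits in $\Z$ exist and are computed componentwise. The category $\Z$ is symmetric monoidal, with
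$$(X,Y,\alpha)\otimes(X',Y',\alpha')=\bigl(X\otimes X',\;Y\otimes Y',\;(\alpha\otimes\alpha')\circ\text{comultiplication}\bigr)$$
and unit $(\unit,\unit,\text{counit})$. It is closed: the inner hom has components
$$[X,X']\times_{[X,G(Y')]}G[Y,Y']\quad\text{and}\quad[Y,Y'].$$
The projections from $\Z$ to $\V$ and $\W$ are strong symmetric monoidal.

\begin{defn}
A triple $(X,Y,\alpha)$ is \emph{balanced} if $X$ and $Y$ are pseudo-cofibrant and $\alpha$ is a derived equivalence.
\end{defn}

By Ken Brown's lemma, being a derived equivalence does not depend on the cofibrant resolution of $X$. If $X$ is pseudo-cofibrant we may use $q\otimes X$, by Proposition \ref{unitprop}. The condition is then that the natural map
$$\tilde\alpha=\alpha F(q\otimes X)\colon F(\tu\otimes X)\longrightarrow Y$$
be a weak equivalence.

\begin{rem}\label{twoofthree}
Consider a map between balanced triples. If its first component is a weak equivalence then so is the second one. The converse holds if $F\dashv G$ is a Quillen equivalence, since $F$ then reflects weak equivalences between cofibrant objects.
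\end{rem}

\begin{lem}\label{balanced}
\begin{enumerate}
\item The unit of $\Z$ is balanced, and so is the tensor product of two balanced triples.
\item If both components of a diagram of balanced triples are gluing diagrams, then its colimit is balanced.
\item Componentwise pseudo-cofibrations between balanced triples are closed under push-out products.
\item If a finite group $\Gamma$ acts on a balanced triple $T$ and both components are $\Gamma$-pseudo-cofibrant, then $T_\Gamma$ is balanced.
\item If $(X,Y,\alpha)$ is balanced and $X\to X'$ is a cofibration, then the triple $(X',Y',\alpha')$ is balanced, where $Y'=Y\cup_{F(X)}F(X')$ and $\alpha'$ is the canonical map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The unit is balanced by Definition \ref{weak} (2). Given balanced triples $(X,Y,\alpha)$ and $(X',Y',\alpha')$, take cofibrant resolutions $\tilde X\to X$ and $\tilde X'\to X'$. Their tensor product is a cofibrant resolution of $X\otimes X'$ by Corollary \ref{gluing} (2). The same corollary and Definition \ref{weak} (1) show that both arrows in
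$$F(\tilde X\otimes\tilde X')\longrightarrow F(\tilde X)\otimes F(\tilde X')\longrightarrow Y\otimes Y'$$
are weak equivalences.

(2) The functor $F(\tu\otimes-)$ preserves colimits and gluing diagrams. Apply Corollary \ref{gluing} (3) to the natural map $\tilde\alpha$.

(3) The target of a push-out product is balanced by (1), and the source by (1) and (2).

(4) Let $T=(X,Y,\alpha)$. The object $\tu\otimes X$ is $\Gamma$-cofibrant, hence so is $F(\tu\otimes X)$, because $G$ preserves trivial fibrations. Apply Lemma \ref{orbits} to $\tilde\alpha$. The components of $T_\Gamma$ are pseudo-cofibrant by Lemma \ref{equivariant} (3).

(5) The objects $X'$ and $Y'$ are pseudo-cofibrant, since $X\to X'$ and $Y\to Y'$ are cofibrations. Put $X''=X\cup_{\tu\otimes X}(\tu\otimes X')$. The map $\tu\otimes X'\to X''$ is a weak equivalence by Proposition \ref{unitprop} and Corollary \ref{gluing} (3). Therefore the map $X''\to X'$ induced by $q\otimes X'$ is a weak equivalence. It is a map between cofibrant objects in the model category of objects under $X$. The functor $Y\cup_{F(X)}F(-)$, from objects under $X$ to objects under $Y$, is left Quillen. Hence the second arrow in
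$$F(\tu\otimes X')\longrightarrow Y\cup_{F(\tu\otimes X)}F(\tu\otimes X')=Y\cup_{F(X)}F(X'')\longrightarrow Y'$$
is a weak equivalence. The first arrow is a weak equivalence by Corollary \ref{gluing} (3), since $\tilde\alpha$ is. The composite is $\tilde\alpha'$.
\end{proof}

\section{Algebras}\label{salg}

We first recall some categorical facts, valid in any complete and cocomplete closed symmetric monoidal category $\mathscr M$. We will use them in $\V$, $\W$ and $\Z$.

Fix a set of colours $C$. A coloured symmetric operad $\cO$ in $\mathscr M$ has components $\cO(\uc;d)$, where $\uc=(c_1,\dots,c_n)\in C^n$, $n\geq0$, and $d\in C$. The stabilizer $\Aut(\uc)\subset\Sigma_n$ acts on $\cO(\uc;d)$. The category $\Alg_\cO(\mathscr M)$ is cocomplete. The forgetful functor $U\colon\Alg_\cO(\mathscr M)\to\mathscr M^C$ preserves filtered colimits and has a left adjoint $\cF$. We write $\cF_b\colon\mathscr M\to\Alg_\cO(\mathscr M)$ for the left adjoint of $A\mapsto A(b)$, $b\in C$.

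\begin{rem}\label{envelope}
An algebra $A$ has an \emph{enveloping operad} $\cO_A$, see \cite[\S4.3]{WY18}. Its components are reflexive coequalizers
$$\coprod_{[\underline e]}\cO(\uc,\underline e;d)\otimes_{\Aut(\underline e)}\bigotimes_i(\cF UA)(e_i)
\rightrightarrows
\coprod_{[\underline e]}\cO(\uc,\underline e;d)\otimes_{\Aut(\underline e)}\bigotimes_iA(e_i)
\longrightarrow\cO_A(\uc;d),$$
where $[\underline e]$ runs over finite lists of colours up to permutation, and the parallel arrows are given by composition in $\cO$ and by the action on $A$. For the empty list we have $\cO_A(\,;d)=A(d)$, and $\cO_A=\cO$ if $A$ is the initial algebra. By the formula, $\cO_A$ commutes with filtered colimits in $A$ and with colimit-preserving strong symmetric monoidal functors.

We need the following filtration \cite[Proposition 5.3.2]{WY18}, which is a coloured version of a construction in \cite{Har}, see also \cite{M17}. Let $A\to A'$ be a push-out of $\cF_b(f)$, for a map $f$ in $\mathscr M$. Then $\cO_A(\uc;d)\to\cO_{A'}(\uc;d)$ is the transfinite composition in $\mathscr M^{\Aut(\uc)}$ of a countable sequence whose $t^{\text{th}}$ map, $t\geq1$, is a push-out of
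\begin{equation}\label{cell}
\bigl(\cO_A(\uc,b^t;d)\otimes f^{\odot t}\bigr)_{\Sigma_t}.
\end{equation}
Here $b^t$ is the list consisting of $t$ copies of $b$.
\end{rem}

We now return to the model category $\V$.

\begin{defn}\label{sigma}
An operad $\cO$ in $\V$ is \emph{$\Sigma$-pseudo-cofibrant} if each $\cO(\uc;d)$ is $\Aut(\uc)$-pseudo-cofibrant.
\end{defn}

\begin{rem}\label{examples}
By Lemma \ref{equivariant}, the following operads are $\Sigma$-pseudo-cofibrant:
\begin{enumerate}
\item Operads with $\Aut(\uc)$-cofibrant components, i.e.~$\Sigma$-cofibrant operads.
\item The operad $P_\V$ with $P_\V(\uc;d)=\coprod_{P(\uc;d)}\unit$, for $P$ a $\Sigma$-free operad of sets. Its algebras are the $P$-algebras in $\V$.
\item The symmetrization $\{\coprod_{\Sigma_n}\cO(n)\}_{n\geq0}$ of a non-symmetric operad $\cO$ with pseudo-cofibrant components. It has the same algebras as $\cO$.
\end{enumerate}
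\end{rem}

\begin{defn}
A morphism of algebras is \emph{cellular} if it is a transfinite composition of push-outs of maps $\cF_b(f)$, where $b\in C$ and $f$ is a cofibration in $\V$. These $f$ are its \emph{cells}. An algebra is \emph{cellular} if the morphism from the initial algebra is.
\end{defn}

If $f$ is a cofibration in $\V^C$ then any push-out of $\cF(f)$ is cellular, since we can well-order $C$ and attach one colour at a time. Cellular algebras are cofibrant in the transferred model structure, if it exists.

For $\Sigma$-cofibrant operads, the next result is a familiar one, compare \cite{Spi,BM09,Fre}.

\begin{prop}\label{cellular}
Let $\cO$ be a $\Sigma$-pseudo-cofibrant operad, $A$ a cellular algebra, and $A\to A'$ a cellular morphism.
\begin{enumerate}
\item The operad $\cO_A$ is $\Sigma$-pseudo-cofibrant, and each $\cO_A(\uc;d)\to\cO_{A'}(\uc;d)$ is an $\Aut(\uc)$-pseudo-cofibration. In particular, $A(d)\to A'(d)$ is a pseudo-cofibration between pseudo-cofibrant objects.
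\item If all cells of $A\to A'$ are trivial cofibrations, then it is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\cO_A$ is $\Sigma$-pseudo-cofibrant and that $f$ is a cofibration. Restricting to the subgroup $\Aut(\uc)\times\Sigma_t\subset\Aut(\uc,b^t)$ and applying Lemma \ref{equivariant} (2) and (3), we see that \eqref{cell} is an $\Aut(\uc)$-pseudo-cofibration. Part (1) now follows from Remark \ref{envelope} by transfinite induction, starting at the initial algebra.

If $f$ is a trivial cofibration and $\uc$ is empty, then $\tu\otimes-$ takes \eqref{cell} to a trivial cofibration by Lemma \ref{equivariant} (4). In the situation of (2), $\tu\otimes A(d)\to\tu\otimes A'(d)$ is therefore a trivial cofibration, and Corollary \ref{gluing} (1) applies.
\end{proof}

The following lemma produces all the resolutions that we need.

\begin{lem}\label{approximation}
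Let $\cO$ be a $\Sigma$-pseudo-cofibrant operad. Suppose that we are given a cellular algebra $A_0$, morphisms of algebras $A_0\to D_0\to D_1\to\cdots$ with colimit $D_\infty$, and factorizations $UD_n\to Y_n\to UD_{n+1}$ of the bonding maps in $\V^C$ such that the composites $Y_n\to UD_{n+1}\to Y_{n+1}$ are weak equivalences. Then $A_0\to D_\infty$ factors, functorially in these data, as a cellular morphism $A_0\to A_\infty$ followed by a morphism $A_\infty\to D_\infty$ which fits into a commutative square in $\V^C$,
$$\xymatrix{X_0\ar[r]^-\sim\ar[d]_\sim&UA_\infty\ar[d]\\ Y_0\ar[r]&UD_\infty.}$$
\end{lem}

\begin{proof}
Assume that a cellular algebra $A_n$ and a morphism $A_n\to D_n$ have been defined. Factor $UA_n\to UD_n\to Y_n$ functorially as a cofibration $UA_n\to X_n$ followed by a weak equivalence $X_n\to Y_n$, and put
$$A_{n+1}=A_n\cup_{\cF UA_n}\cF X_n.$$
The maps $A_n\to D_n\to D_{n+1}$ and $X_n\to Y_n\to UD_{n+1}$ agree on $UA_n$, so they define a morphism $A_{n+1}\to D_{n+1}$. Let $A_\infty=\colim_nA_n$. The square in the statement commutes by construction.

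The object $UA_\infty$ is the colimit of $UA_0\to X_0\to UA_1\to X_1\to\cdots$. Each $X_n\to X_{n+1}$ lies over $Y_n\to Y_{n+1}$, hence it is a weak equivalence. By Proposition \ref{cellular} (1), we can apply Lemma \ref{interleave} in each colour to deduce that $X_0\to UA_\infty$ is a weak equivalence.
\end{proof}

\begin{cor}\label{resolution}
If $\cO$ is $\Sigma$-pseudo-cofibrant, there is an endofunctor $Q$ of $\Alg_\cO(\V)$ with cellular values and a natural weak equivalence $QA\to A$.
\end{cor}

\begin{proof}
Apply Lemma \ref{approximation} with $A_0$ the initial algebra, $D_n=A$, $Y_n=UA$, and identity maps between them.
\end{proof}

\section{Change of base category for algebras}\label{scba}

We now prove Theorems \ref{algebras} and \ref{free}. Throughout this section, $F\dashv G$ is a weak symmetric monoidal Quillen adjunction, $\cO$ and $\cP$ are $\Sigma$-pseudo-cofibrant, and the components of $\varphi\colon\cO\to G(\cP)$ are derived equivalences.

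The functor $G$ takes $\cP$-algebras to $G(\cP)$-algebras, which are $\cO$-algebras via $\varphi$. The left adjoint $F^\varphi$ exists by the adjoint lifting theorem \cite[Theorem 4.5.6]{Bor}. Comparing right adjoints, we get $F^\varphi\cF_b\cong\cF_bF$. In particular, $F^\varphi$ preserves cellular algebras.

The triple $\cS=(\cO,\cP,\varphi)$ is an operad in $\Z$, and each $\cS(\uc;d)$ is balanced. An $\cS$-algebra is a pair $(A,B)$, formed by an $\cO$-algebra and a $\cP$-algebra, together with a morphism $F^\varphi(A)\to B$, or equivalently $A\to G(B)$. Colimits of $\cS$-algebras are computed componentwise. We say that $(A,B)$ is \emph{balanced} if it is balanced in each colour. For any $\cO$-algebra $A$, the identity of $F^\varphi(A)$ defines an $\cS$-algebra
$$\hat A=(A,F^\varphi(A)).$$
The functor $A\mapsto\hat A$ is left adjoint to the first projection. Hence it preserves colimits and takes $\cF_b(X)$ to $\cF_b(X,F(X),1)$.

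\begin{prop}\label{comparison}
If $A$ is a cellular $\cO$-algebra then $\hat A$ is balanced. Consequently, $F^\varphi Q$ preserves weak equivalences, and for every $\cO$-algebra $A$ there are natural isomorphisms in $\Ho\W$,
$$\mathbb LF(A(d))\cong(F^\varphi QA)(d),\qquad d\in C.$$
\end{prop}

\begin{proof}
We show by transfinite induction on the cells of $A$ that all triples $\cS_{\hat A}(\uc;d)$ are balanced. The first assertion is the case where $\uc$ is empty, and the others follow from it by Remark \ref{twoofthree}. The components of $\cS_{\hat A}(\uc;d)$ are $\cO_A(\uc;d)$ and $\cP_{F^\varphi(A)}(\uc;d)$, by Remark \ref{envelope}, and Proposition \ref{cellular} (1) applies to both.

If $A$ is initial then $\cS_{\hat A}=\cS$. Limit steps follow from Proposition \ref{cellular} (1) and Lemma \ref{balanced} (2).

Assume the claim for $A$, and let $A\to A'$ be a push-out of $\cF_b(f)$, where $f\colon K\to L$ is a cofibration. Then $\hat A\to\hat A'$ is a push-out of $\cF_b$ applied to
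$$(f,F(f))\colon(K,F(K),1)\longrightarrow(L,F(L),1).$$
These two triples need not be balanced. As in \cite[\S4]{M14}, we replace the cell with its push-out
$$h\colon\hat A(b)\longrightarrow T$$
in $\Z$ along the attaching map $(K,F(K),1)\to\hat A(b)$. The morphism $\hat A\to\hat A'$ is also a push-out of $\cF_b(h)$. The source of $h$ is balanced by the induction hypothesis. The target is the triple of Lemma \ref{balanced} (5) for the cofibration $A(b)\to A(b)\cup_KL$, so it is balanced too. Both components of $h$ are cofibrations.

By Remark \ref{envelope}, applied in $\Z$, the map $\cS_{\hat A}(\uc;d)\to\cS_{\hat A'}(\uc;d)$ is a countable composition of push-outs of the maps
$$k_t=\bigl(\cS_{\hat A}(\uc,b^t;d)\otimes h^{\odot t}\bigr)_{\Sigma_t},\qquad t\geq1.$$
The source and target of $\cS_{\hat A}(\uc,b^t;d)\otimes h^{\odot t}$ are balanced by the induction hypothesis and Lemma \ref{balanced} (1) and (3). Their components are $\Sigma_t$-pseudo-cofibrant by Lemma \ref{equivariant} (2) and (3). Hence the source and target of $k_t$ are balanced by Lemma \ref{balanced} (4). Both components of $k_t$ are pseudo-cofibrations, again by Lemma \ref{equivariant}. Now Lemma \ref{balanced} (2) shows that each stage of the filtration is balanced, and then that the colimit $\cS_{\hat A'}(\uc;d)$ is.
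\end{proof}

We may not have fibrant resolutions of $\cP$-algebras, so we cannot derive $G$ in the usual way. The following lemma takes their place.

\begin{lem}\label{balancing}
Suppose that $F\dashv G$ is a Quillen equivalence. For any $\cS$-algebra $(A,B)$ with $A$ and $B$ cellular there is a functorial morphism of $\cS$-algebras
$$(A,B)\longrightarrow T(A,B)=(T_1(A,B),T_2(A,B))$$
whose target is balanced and whose second component is a weak equivalence.
\end{lem}

\begin{proof}
Put $B_0=B$. Given $B_n$, let $UB_n\to R_n$ be the functorial trivial cofibration with fibrant target in $\W^C$, and define
$$B_{n+1}=B_n\cup_{\cF UB_n}\cF R_n,\qquad B_\infty=\colim_nB_n.$$
These algebras are cellular. By Proposition \ref{cellular} (2), the morphisms $B_n\to B_{n+1}$ and $B_n\to B_\infty$ are weak equivalences. Hence so are the maps $R_n\to UB_{n+1}\to R_{n+1}$ and $R_0\to UB_\infty$. Since each $R_n$ is fibrant, $G(R_n)\to G(R_{n+1})$ is a weak equivalence.

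We can therefore apply Lemma \ref{approximation} with $A_0=A$, $D_n=G(B_n)$ and $Y_n=G(R_n)$. Composing with $\colim_nG(B_n)\to G(B_\infty)$, we obtain a cellular algebra $A_\infty$, an $\cS$-algebra $T(A,B)=(A_\infty,B_\infty)$ under $(A,B)$, and a commutative square
$$\xymatrix{X_0\ar[r]^-\sim\ar[d]_\sim&UA_\infty\ar[d]\\ G(R_0)\ar[r]&G(UB_\infty).}$$
A cofibrant resolution $\tilde X\to X_0$ yields a cofibrant resolution of $UA_\infty$. The corresponding map $F(\tilde X)\to UB_\infty$ factors as $F(\tilde X)\to R_0\to UB_\infty$. The first arrow is a weak equivalence because its adjoint is and $F\dashv G$ is a Quillen equivalence. We have seen that the second one is too. Finally, $A_\infty$ and $B_\infty$ are pseudo-cofibrant in each colour by Proposition \ref{cellular} (1). Thus $T(A,B)$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebras}]
(1) Put $\Phi=F^\varphi Q$. It preserves weak equivalences by Proposition \ref{comparison}. Let $0$ denote the initial $\cO$-algebra and define
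$$\Psi(B)=T_1(0,QB).$$
By Lemma \ref{balancing} and Remark \ref{twoofthree}, $T$ takes a morphism whose second component is a weak equivalence to a componentwise weak equivalence. In particular, $\Psi$ preserves weak equivalences.

For any $\cP$-algebra $B$, the resolution $Q\Psi(B)\to\Psi(B)$ is adjoint to a morphism of balanced $\cS$-algebras $(Q\Psi(B),\Phi\Psi(B))\to T(0,QB)$. Its second component is a weak equivalence by Remark \ref{twoofthree}. This gives natural weak equivalences
$$\Phi\Psi(B)\longrightarrow T_2(0,QB)\longleftarrow QB\longrightarrow B.$$

For any $\cO$-algebra $A$, the resolution $Q\Phi(A)\to\Phi(A)$ defines a morphism of $\cS$-algebras $(0,Q\Phi(A))\to(QA,\Phi(A))$. Consider
$$T(0,Q\Phi(A))\longrightarrow T(QA,\Phi(A))\longleftarrow(QA,\Phi(A)).$$
These three $\cS$-algebras are balanced, and the second components of both morphisms are weak equivalences. Hence so are the first components, and we get natural weak equivalences
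$$\Psi\Phi(A)\longrightarrow T_1(QA,\Phi(A))\longleftarrow QA\longrightarrow A.$$

(2) Let $\tilde X\to UQA$ be a cofibrant resolution and $U\Phi(A)\to R$ a weak equivalence with fibrant target. By Proposition \ref{comparison}, $F(\tilde X)\to R$ is a weak equivalence. Hence so is its adjoint
$$\tilde X\longrightarrow UQA\longrightarrow G(U\Phi(A))\longrightarrow G(R).$$
The last arrow is a weak equivalence by hypothesis, so the unit $QA\to G\Phi(A)$ is too. Writing $\simeq$ for zig-zags of natural weak equivalences, we have $G\Phi\simeq1$, and then $\Phi G\simeq\Phi G\Phi\Psi\simeq\Phi\Psi\simeq1$.

(3) The functor $G$ preserves (trivial) fibrations of algebras, so $F^\varphi\dashv G$ is a Quillen pair. Let $A$ be cofibrant and $B$ fibrant. We must show that a morphism $F^\varphi(A)\to B$ is a weak equivalence if and only if its adjoint $A\to G(B)$ is. Since $QA\to A$ is a weak equivalence between cofibrant algebras, $F^\varphi$ takes it to a weak equivalence, and we may assume that $A$ is cellular. Let $\tilde X\to UA$ be a cofibrant resolution. By Proposition \ref{comparison}, $F^\varphi(A)\to B$ is a weak equivalence if and only if $F(\tilde X)\to UB$ is. As $F\dashv G$ is a Quillen equivalence, this happens if and only if $\tilde X\to UA\to G(UB)$ is a weak equivalence, i.e.~if and only if $A\to G(B)$ is.
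\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The operads $P_\V$ and $P_\W$ are $\Sigma$-pseudo-cofibrant by Remark \ref{examples} (2). They are the two components of the operad $P_\Z$ in $\Z$ with $P_\Z(\uc;d)=\coprod_{P(\uc;d)}\unit_\Z$. These triples are balanced by Lemma \ref{balanced} (1) and (2). Hence Theorem \ref{algebras} applies to the corresponding morphism $\varphi\colon P_\V\to G(P_\W)$, which induces the usual functor $G$ on $P$-algebras.
\end{proof}

\section{Change of base category for operads}\label{scbo}

Non-symmetric operads are the algebras over an operad of sets with colours $\mathbb N$, see \cite[\S1.5]{BM07}. An operation $(n_1,\dots,n_k)\to n$ is an isomorphism class of planar rooted trees with $n$ leaves and $k$ numbered vertices, the $i^{\text{th}}$ one having $n_i$ inputs. Permutations act by renumbering vertices. This operad is $\Sigma$-free, because a planar rooted tree has no non-trivial automorphisms. For symmetric operads one also numbers the leaves, and for coloured operads one colours the edges, and the same argument applies. In this section, $\cF$ is the free operad functor on sequences of objects.

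\begin{proof}[Proof of Theorem \ref{main}]
The `if' part is a special case of Theorem \ref{free}. Assume conversely that $F^{\oper}\dashv G$ is a Quillen equivalence.

Let $X$ be a sequence of cofibrant objects in $\V$. The operad $\cF(X)$ is cofibrant and $F^{\oper}\cF(X)=\cF(F(X))$. Choose a weak equivalence $\cF(F(X))\to\cR_X$ with fibrant target. By assumption, its adjoint
\begin{equation}\label{derivedunit}
\cF(X)\longrightarrow G(\cR_X)
\end{equation}
is a weak equivalence. We will apply this to three kinds of sequences.

For an object $A$, let $A[0]$ be the sequence which is $A$ in arity $0$ and $\varnothing$ elsewhere. The operad $\cF(A[0])$ is $A$ in arity $0$, $\unit$ in arity $1$, and $\varnothing$ elsewhere. If $A$ is cofibrant and $X=A[0]$, the arity $0$ part of \eqref{derivedunit} is the derived unit of $F\dashv G$ at $A$, which is therefore a weak equivalence.

Let $g\colon Y\to Y'$ be a map between fibrant objects in $\W$ such that $G(g)$ is a weak equivalence. Let $\rho\colon\cR\to\cR'$ be a fibrant replacement of the morphism $\cF(g[0])$. In positive arities, $\rho$ is a weak equivalence between fibrant objects, so $G(\rho)$ is a weak equivalence there. In arity $0$, the maps $Y\to\cR(0)$ and $Y'\to\cR'(0)$ are weak equivalences between fibrant objects, so $G(\rho)(0)$ is a weak equivalence because $G(g)$ is. The right adjoint of a Quillen equivalence reflects weak equivalences between fibrant objects. Hence $\rho$ is a weak equivalence, and so is $g$. By \cite[Corollary 1.3.16]{Hov}, $F\dashv G$ is a Quillen equivalence.

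Next take $X=\varnothing$. In arity $1$, \eqref{derivedunit} shows that $\tu\to\unit\to G(\cR_X(1))$ is a weak equivalence. Hence so is its adjoint $F(\tu)\to F(\unit)\to\unit\to\cR_X(1)$. The last arrow is a weak equivalence, so Definition \ref{weak} (2) holds.

Finally, let $A$ and $B$ be cofibrant and take $X(3)=A$, $X(4)=B$, and $X(n)=\varnothing$ otherwise. A tree with $a$ ternary and $b$ quaternary vertices has $1+2a+3b$ leaves. This number is $6$ only for $a=b=1$, and there are seven such planar trees. Thus
$$\cF(X)(6)=\coprod_{m}A\otimes B,\qquad\cF(F(X))(6)=\coprod_{m}F(A)\otimes F(B),$$
where $m=7$ for non-symmetric operads and $m=7\cdot6!$ for symmetric ones. Since \eqref{derivedunit} is a morphism of operads extending the canonical map on generators, its adjoint in arity $6$ is
$$\coprod_mF(A\otimes B)\xrightarrow{\;\coprod_m\delta\;}\coprod_mF(A)\otimes F(B)\xrightarrow{\;\sim\;}\cR_X(6),$$
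where $\delta$ is the comultiplication. This composite is a weak equivalence, as $F\dashv G$ is a Quillen equivalence. Hence $\coprod_m\delta$ is a weak equivalence. The map $\delta$ is a retract of $\coprod_m\delta$, by means of the inclusion of a summand and the codiagonal. This proves Definition \ref{weak} (1).
\end{proof}

\begin{rem}
Let $F\dashv G$ be a weak symmetric monoidal Quillen equivalence. If $\cO$ is a retract of a cellular non-symmetric operad in $\V$, then $(\cO,F^{\oper}(\cO))$ is balanced in each arity by Proposition \ref{comparison}. In the setting of \cite{M14}, any cofibrant operad is such a retract. If $\cP$ is an operad in $\W$ such that each $\cP(n)$ is fibrant and both $\cP(n)$ and $G(\cP(n))$ are pseudo-cofibrant, then $(G(\cP),\cP)$ is balanced in each arity. By Remark \ref{examples} (3) and Lemma \ref{balanced} (2), Theorem \ref{algebras} applies to the symmetrizations in both cases. Therefore the two parts of \cite[Theorem 1.5]{M14} hold with no hypotheses on tensor units.
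\end{rem}

\section{Two counterexamples}

We first show that $\Sigma$-freeness is necessary in Theorem \ref{free}. The argument is the classical reason for the existence of divided powers in simplicial commutative rings. Recall from \cite[\S4.2]{SS} that the normalization functor $N$, equipped with the shuffle map, is the right adjoint of a weak symmetric monoidal Quillen equivalence. It preserves all weak equivalences.

\begin{proof}[Proof of Proposition \ref{sharp}]
There is an operation $\theta\in P(\uc;d)$, $\uc=(c_1,\dots,c_n)$, fixed by a permutation $\sigma\in\Aut(\uc)$ of prime order $p$. Let $B$ be a $P$-algebra in simplicial $\mathbb F_p$-modules, and let $z_i\in N_2B(c_i)$ be cycles with $z_{\sigma(i)}=z_i$ for all $i$. In $N(B)$ we have
$$\theta(z_1,\dots,z_n)=\sum_{(S_1,\dots,S_n)}\pm\,\theta(s_{S_1^c}z_1,\dots,s_{S_n^c}z_n).$$
The sum runs over the ordered partitions of $\{0,\dots,2n-1\}$ into blocks of size two, $s_{S^c}$ is the iterated degeneracy indexed by the complement of $S$, and $\pm$ is the sign of the shuffle. The group generated by $\sigma$ acts freely on these partitions by permuting blocks. It preserves signs, since blocks have even size. It also preserves summands, since it fixes $\theta$ and the family $(z_i)$. Hence the sum is zero. So $\theta$ vanishes on every $\sigma$-invariant family of degree $2$ classes in the homology of $N(B)$.

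Now take the free $P$-algebra in sets with one generator for each orbit of $\sigma$ on $\{1,\dots,n\}$. Write $x_i$ for the generator corresponding to the orbit of $i$, which has colour $c_i$. Let $A$ be the $\mathbb F_p$-linear span of this algebra, with generators in degree $2$ and zero differential. All degrees are even, so $A$ is a $P$-algebra in chain complexes. The element $\theta(x_1,\dots,x_n)$ belongs to a basis of $A(d)=H_*A(d)$, so it is not zero. Isomorphic objects of the homotopy category have isomorphic homology $P$-algebras. Therefore $A$ is not isomorphic there to any $N(B)$.
\end{proof}

Unlike the strong unit axiom, the $\unit$-cofibrant axiom of \cite[Appendix B]{M14} is a real restriction. It implies that $F(q)\colon F(\tu)\to F(\unit)$ is a weak equivalence.

\begin{exm}\label{example}
Let $\W$ be the category of simplicial sets, and $\V$ the category of $\mathcal I$-diagrams of simplicial sets with the positive projective $\mathcal I$-model structure \cite[\S3]{SaS}. Here $\mathcal I$ is the category of finite sets $\mathbf n=\{1,\dots,n\}$, $n\geq0$, and injections. The colimit functor $\V\to\W$ is the left adjoint of a symmetric monoidal Quillen equivalence. Evaluation at $\mathbf 0$ is also a strong symmetric monoidal left adjoint, and it takes cofibrations to isomorphisms. Hence
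$$F(X)=\bigl(\colim_{\mathcal I}X\bigr)\amalg X(\mathbf 0)$$
is a colax symmetric monoidal left Quillen functor which agrees with the colimit on cofibrant objects. It is thus the left adjoint of a weak symmetric monoidal Quillen equivalence, and all our results apply to it. However, $F(\tu)$ is weakly contractible, while $F(\unit)$ consists of two points. So the $\unit$-cofibrant axiom fails, and $F(\unit)\to\unit$ is not a weak equivalence. In particular, the comparison map $F(\cO)\to F^{\oper}(\cO)$, on which the proof of \cite[Theorem C.6]{M14} is based, is not a weak equivalence even for the initial operad.
\end{exm}

\end{document}
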